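\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\T{\mathcal{T}}
\def\F{\mathcal{F}}
\def\Rig{\mathcal{R}}
\def\g{\mathfrak{g}}
\def\e{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\MA}{MA}

\begin{document}

\title{Highly connected graphs are rigid in every normed space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $d$ there is an integer $k(d)$ such that every
$k(d)$-connected graph is infinitesimally rigid in every $d$-dimensional normed
space. No assumption is made on the smoothness, the strict convexity or the
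isometry group of the norm. We also show that complete graphs with at least
$5d^4$ vertices are rigid in all these spaces.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Few conditions are known to force the rigidity of a graph in a general normed
space. Let $X$ be a real normed space of dimension $d$. A graph is said to be
rigid in $X$ if its vertices can be placed so that every infinitesimal motion
preserving the edge lengths comes from the isometries of $X$ (see
Definition~\ref{def:rigid}). In the Euclidean case, Lov\'asz and Yemini
\cite{LY} proved that $6$-connected graphs are rigid in the plane. They
conjectured that $d(d+1)$-connected graphs are rigid in dimension $d$, and this
was proved by Vill\'anyi \cite{Villanyi}. We consider the same problem for an
arbitrary norm: does some connectivity, depending only on $d$, force rigidity?

Recall that Kitson and Power \cite{KP} characterized the rigid graphs in the
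non-Euclidean $\ell_q$ planes as those containing two edge-disjoint spanning
trees. This was extended to polygonal norms by Kitson \cite{Kitson} and to all
non-Euclidean planes by Dewar \cite{Dewar-planes}, which answers the question
for $d=2$. In higher dimensions there are results for particular families:
smooth $\ell_q$ spaces \cite{DKN}, cylindrical spaces \cite{DK}, unitarily
invariant matrix norms \cite{KL} and polyhedral norms \cite{Dewar-polyhedral}.
For a general norm, even complete graphs present a difficulty. Dewar, Kitson and
Nixon \cite[Section~3]{DKN} conjectured that $K_{2d}$ is always rigid, and we
know of no published proof that every normed space admits a rigid graph with
more than $d$ vertices.

The proof in \cite{Villanyi} takes place in the generic rigidity matroid. This
tool is not available in general, since a rigid graph can have an open set of
flexible placements (cf.\ Example~\ref{ex:cylinder}). Rigid subgraphs need
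special placements, and two overlapping subgraphs may need incompatible ones.
Moreover, when $X$ has infinitely many linear isometries, a rigid subgraph can
rotate, so it cannot be treated as a single vertex.

We answer the question in Theorem~\ref{thm:main}: there is
$k(d)=2^{O(d^3\log d)}$ such that \emph{every $k(d)$-connected graph is rigid in
every normed space of dimension $d$}. The proof works with a stronger property
than rigidity, which allows a bounded number of vertices to be placed at will.
We show that this property survives, with no loss in the bound, when many
subgraphs are merged.

Note that our value of $k(d)$ is surely far from optimal, and that we do not
settle the conjecture on $K_{2d}$. We prove in Theorem~\ref{thm:complete} that it
holds with $5d^4$ in place of $2d$. We also show that $0$-extensions preserve
rigidity for all norms (Corollary~\ref{cor:zero}). The smooth and strictly convex
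case is treated in \cite[Section~4]{DKN}.

We use Vill\'anyi's theorem as an ingredient, and several of our combinatorial
devices are borrowed. Minimal dense substructures go back to Mader \cite{Mader}.
Random sampling is used to unbalance a bipartite graph in \cite{KO}. A bounded
budget of exceptional vertices is carried through an induction in \cite{PTT}, and
highly connected pieces are merged in \cite{DF}.

In Section~\ref{sec:ties} we develop the geometric tools, and in
Section~\ref{sec:adaptable} we introduce the stronger property. The main merging
step is in Section~\ref{sec:helpers}. In the last section we show that in a
highly connected graph some merge is always possible.

\section{Attaching vertices through Monge--Amp\`ere measures}\label{sec:ties}

Throughout the text, $X=(\R^d,\|\cdot\|)$ with $d\ge 2$, and
\[\kappa=d(d+1).\]
Graphs are finite and simple, and a $k$-connected graph has more than $k$
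vertices. A point $x\ne0$ is \emph{smooth} if the norm is differentiable at $x$.
We then denote the derivative by $\varphi_x\in X^*$. Almost every point is
smooth, and $x\mapsto\varphi_x$ is continuous on the set of smooth points
\cite[Theorem~25.5]{Rockafellar}. These functionals span $X^*$, because the norm
is not constant in any direction. We fix smooth points
$\theta_1,\dots,\theta_d$, with smooth differences, such that the functionals
$\psi_j=\varphi_{\theta_j}$ are linearly independent.

The group of linear isometries of $X$ is compact, so we choose coordinates in
which it lies in $O(d)$. Let $\g\subseteq\mathfrak{so}(d)$ be its Lie algebra. By
differentiating $\|e^{tA}x\|$, we see that a matrix $A$ lies in $\g$ if and only
if $\varphi_x(Ax)=0$ for all smooth $x$. We denote by $\T$ the space of affine
maps $x\mapsto Ax+c$ with $A\in\g$ and $c\in X$. Thus $\dim\T\le\kappa/2$.

\begin{definition}\label{def:rigid}
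Let $H$ be a graph with vertex set $Q$, and let $p\in X^Q$ be a placement such
that $p_v-p_{v'}$ is smooth for every edge $vv'$. A \emph{flex} of the framework
$(H,p)$ is a vector $u\in X^Q$ such that
\[\varphi_{p_v-p_{v'}}(u_v-u_{v'})=0\quad\text{for every edge }vv'.\]
A vector $u$ is \emph{trivial} on $S\subseteq Q$ if there is $\alpha\in\T$ with
$u_v=\alpha(p_v)$ for all $v\in S$. The framework is \emph{rigid} if all its
flexes are trivial on $Q$. The graph $H$ is \emph{rigid in $X$} if some $(H,p)$
is rigid.
\end{definition}

This is infinitesimal rigidity. It implies local rigidity by
\cite[Theorem~3.7]{Dewar-prestress}.

\begin{example}\label{ex:cylinder}
Let $\|(x,y,z)\|=\max\{\sqrt{x^2+y^2},|z|\}$. If all edges of a framework are
nearly horizontal, then no functional involves $z$, and each vertex can move
vertically by itself. So every graph with at least two vertices has an open set
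of flexible placements. On the other hand, $K_6$ is rigid in this space
\cite{KL}.
\end{example}

A placement is \emph{admissible} if it spans $X$ affinely and all differences
$p_v-p_{v'}$, $v\ne v'$, are smooth. It is \emph{generic} if, moreover, its
coordinates are algebraically independent over $\Q$. When $|Q|>d$, almost every
placement is generic.

We will often use the fact that the dimension of the solution space of a linear
system does not increase under small perturbations. For instance, if $(H,p)$ is
rigid, then so is $(H,p')$ for every admissible $p'$ near $p$. Indeed, its flexes
form a space of dimension at most $\dim\T$, and its trivial flexes already form a
space of that dimension.

We say that $y\in X$ is \emph{tied} to $a_1,\dots,a_d\in X$ if the vectors
$y-a_i$ are smooth and the functionals $\varphi_{y-a_i}$ are linearly
independent. This persists under small perturbations that keep the differences
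smooth. If the corresponding edges are present and a flex agrees with
$\alpha\in\T$ at $a_1,\dots,a_d$, then it agrees with $\alpha$ at $y$.

Denote by $E$ the set of all real multiples of extreme points of the unit ball.
As the extreme points span $X$, every vector is a sum of $d$ elements of $E$. We
write $B(x,\e)$ for an open ball.

\begin{lemma}\label{lem:rod}
Given $x\in E$ and $\e>0$, there is $\delta>0$ with the following property. Every
nonempty open set $O\subseteq B(0,\delta)^d$ contains a tuple $(a_1,\dots,a_d)$
to which some $y\in B(x,\e)$ is tied.
\end{lemma}

\begin{proof}
Let $f=\frac12\|\cdot\|^2$, so that $\nabla f(z)=\|z\|\varphi_z$ at smooth
points. The Monge--Amp\`ere measure $\MA(f)$ assigns to a Borel set the volume of
its image under the subdifferential. For a $C^2$ convex function its density is
the Hessian determinant. Locally uniform convergence of convex functions implies
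weak convergence of these measures \cite[Chapter~1]{Gutierrez}.

By Straszewicz's theorem \cite[Theorem~18.6]{Rockafellar}, $B(x,\e)$ contains a
nonzero multiple $z$ of an exposed point of the unit ball. For a suitable
multiple $\psi$ of an exposing functional, $z$ is the only minimizer of $f-\psi$.
So the minimizers of $f-\psi'$ lie in $B(x,\e)$ for all $\psi'$ near $\psi$.
Hence there is a continuous $\zeta\ge0$ with compact support in $B(x,\e)$ such
that $\int\zeta\,d\MA(f)>0$.

Let $f_\eta$ be the mollification of $f$ at scale $\eta$. Consider the mixed
discriminant
\[D(H_1,\dots,H_d)=\frac1{d!}\sum_{I\subseteq\{1,\dots,d\}}(-1)^{d-|I|}
\det\Big(\sum_{i\in I}H_i\Big).\]
As $a_1,\dots,a_d$ and $\eta$ tend to zero, $\sum_{i\in I}f_\eta(\cdot-a_i)$
tends to $|I|f$. Therefore
\begin{equation}\label{eq:MA}
\int\zeta(y)\,D\big(\nabla^2f_\eta(y-a_1),\dots,\nabla^2f_\eta(y-a_d)\big)\,dy
\longrightarrow\int\zeta\,d\MA(f).
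\end{equation}
Choose $\delta$ so that the left side is positive whenever all $\|a_i\|$ and
$\eta$ are less than $\delta$.

Suppose that the statement fails for $O$. Then, for each $y\in B(x,\e)$, we have
$\det(\nabla f(y-a_1),\dots,\nabla f(y-a_d))=0$ for almost all $a\in O$. The
determinant is multilinear, so we can mollify in each $a_i$ separately. For small
$\eta$, we get
\[\det(\nabla f_\eta(y-a_1),\dots,\nabla f_\eta(y-a_d))=0\]
for all $y\in B(x,\e)$ and all $a$ near a fixed point of $O$. Applying the
operator
$\sum_\sigma\operatorname{sgn}(\sigma)\prod_i\partial/\partial a_{i,\sigma(i)}$,
we find that the integrand in \eqref{eq:MA} vanishes. This is a contradiction.
\end{proof}

\begin{example}
In $\ell_\infty^2$, take $x=(1,1)$ and let $a_1,a_2$ lie near the origin, on
different lines of slope one. Every $y$ near $x$ and strictly between these lines
is tied to $a_1,a_2$. No point near $(1,0)$ is, so the hypothesis $x\in E$ is
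needed.
\end{example}

\begin{corollary}\label{cor:zero}
If a graph with more than $d$ vertices is rigid in $X$, then it remains rigid
after adding a vertex of degree at least $d$.
\end{corollary}

\begin{proof}
Scale a rigid placement into $B(0,\delta)$ and apply Lemma~\ref{lem:rod} to small
neighbourhoods of $d$ neighbours of the new vertex.
\end{proof}

The lemma can be iterated.

\begin{lemma}\label{lem:iterate}
Consider a finite acyclic digraph in which every vertex $v$ has a label
$c(v)\in X$. Suppose that $v$ is either a leaf, or has $d$ children with a common
label $c'$ such that $c(v)-c'\in E$. Given $\e>0$, there is $\delta>0$ with the
following property. For any nonempty open sets $O_v\subseteq B(c(v),\delta)$,
one for each leaf, there is a placement with smooth differences in which each
leaf $v$ lies in $O_v$, each vertex is within $\e$ of its label, and each vertex
which is not a leaf is tied to its children.
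\end{lemma}

\begin{proof}
Going from parents to children, choose radii $\e_v\le\e$ so that the radii of the
children of $v$ are at most the number given by Lemma~\ref{lem:rod} for
$c(v)-c'$ and $\e_v$. Let $\delta$ be the smallest radius. Now go from children
to parents. At $v$, apply Lemma~\ref{lem:rod} to the product of the open sets of
its children. Then shrink these sets and choose $O_v\subseteq B(c(v),\e_v)$ so
that the tie holds throughout, whenever the differences are smooth. Almost every
point of $\prod O_v$ is as required.
\end{proof}

We now have the tools to treat complete graphs.

\begin{theorem}\label{thm:complete}
There is an admissible configuration $\Pi\subset X$ of at most $5d^4$ points such
that the complete framework on $\Pi$ is rigid and every point of $\Pi$ is tied to
$d$ others. Consequently, $K_n$ is rigid in $X$ for all $n\ge5d^4$.
\end{theorem}

\begin{proof}
Put $a_i=-\theta_i$. Let $U$ be a small ball around $0$, and let $U'$ be the set
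of $y\in U$ with all $y-a_i$ smooth. Given $c\in X^d$ and $y\in U'$, the
equations $\varphi_{y-a_i}(u-c_i)=0$, $1\le i\le d$, have a unique solution
$u=u_c(y)$. It is linear in $c$, and bounded and continuous in $y$. Consider the
linear forms
\[c\longmapsto\varphi_{y-y'}(u_c(y)-u_c(y')),\qquad y,y'\in U',\quad
y-y'\text{ smooth}.\]
Choose at most $d^2$ pairs $(y,y')$ whose forms are a basis of the span. After a
perturbation, these points and the $a_i$ have smooth differences.

Suppose that all the forms vanish at $c$, and let $\tilde u$ be a mollification
of $u_c$, defined on a smaller ball. For smooth $x$ and small $t>0$ we have
$\varphi_x(\tilde u(y+tx)-\tilde u(y))=0$. So $\varphi_x(D\tilde u(y)x)=0$, and
$D\tilde u$ takes values in $\g\subseteq\mathfrak{so}(d)$. A vector field on a
ball with skew-symmetric derivative is affine, hence $\tilde u\in\T$. In the
limit, $u_c$ agrees on $U'$ with an element of $\T$.

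For each $i,j$, write $a_i+\theta_j=x_1+\dots+x_d$ with $x_l\in E$. Take layers
numbered $0,\dots,d$, with one vertex in the last layer and $d$ in each of the
others. The vertices of layer $l$ have label $x_1+\dots+x_l$, and their children
are the vertices of layer $l-1$. Place them by Lemma~\ref{lem:iterate}, with
layer $0$ in $U'$, and call the last point $t_{ij}$. If $\e$ is small, then $a_i$
is tied to $t_{i1},\dots,t_{id}$.

Let $\Pi$ consist of the $a_i$, the chosen pairs and all the layers, the latter
perturbed so that $\Pi$ is admissible. It has at most
$d+2d^2+d^2(d^2+1)\le5d^4$ points. Take a flex of the complete framework, with
values $c_i$ at $a_i$. It agrees with $u_c$ on $\Pi\cap U'$, so all the forms
vanish at $c$, and the flex agrees there with some $\beta\in\T$. Following the
ties, it agrees with $\beta$ on all the layers and then at the $a_i$. The last
assertion follows from Corollary~\ref{cor:zero}.
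\end{proof}

We fix such a set $\Pi$. If the neighbours of a vertex approximate $\Pi$, then
this vertex can be placed so as to rule out any given nontrivial motion of them.

\begin{lemma}\label{lem:star}
Let $N$ be a finite set and let $\tau:N\to\Pi$ be surjective. If $p\in X^N$ is
close enough to $\tau$, there is a finite set $\Phi$ of linear forms on $X^N$
with the following properties.
\begin{itemize}
\item[i)] The common kernel of $\Phi$ consists of the vectors trivial on $N$.
\item[ii)] For each $F\in\Phi$ there is a point $y$, within distance $1$ of $\Pi$
and tied to $d$ of the $p_b$, such that all $y-p_b$ are smooth and $F$ vanishes
on the restriction to $N$ of every flex of the star with centre $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\|p_b-\tau(b)\|<\eta$ for all $b$. For $\pi\in\Pi$ and
$1\le j\le d$, take $y_{\pi j}$ within $\eta$ of $\pi+\sigma\theta_j$, with all
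$y_{\pi j}-p_b$ smooth. Consider the system
\begin{equation}\label{eq:star}
\varphi_{y_{\pi j}-p_b}(z_{\pi j}-u_b)=0\qquad(\pi\in\Pi,\ 1\le j\le d,\ b\in N)
\end{equation}
in the unknowns $z_{\pi j},u_b\in X$. As $\sigma>0$ and $\eta/\sigma$ tend to
zero, the functional tends to $\psi_j$ if $\tau(b)=\pi$, and to
$\varphi_{\pi-\tau(b)}$ otherwise.

In the limit system $z_{\pi j}=z_\pi$ does not depend on $j$, since $\pi$ is tied
to $d$ other points. The equations with $\psi_j$ then give $u_b=z_{\tau(b)}$, and
the others say that $z$ is a flex of the complete framework on $\Pi$. So the
solution space has dimension $\dim\T$. Hence, for small $\sigma$ and
$\eta/\sigma$, the solutions of \eqref{eq:star} are exactly the trivial ones, and
each $y_{\pi j}$ is tied to $d$ of the $p_b$. Use these $d$ equations to
eliminate $z_{\pi j}$. The remaining equations form $\Phi$.
\end{proof}

We will also use edges with one end under our control. A \emph{bar} is an edge
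with one end called its \emph{foot}, the other called its \emph{handle}, and an
\emph{index} $j\in\{1,\dots,d\}$. A \emph{frame} is a set of $\kappa$ bars with
distinct feet in which each index occurs $d+1$ times. Given a placement, denote
by $f_e$ the functional of a bar $e$, taken at the vector from its foot $v$ to
its handle. If a flex $u$ agrees with $\alpha\in\T$ at the handle, then
\begin{equation}\label{eq:bar}
f_e(\alpha(p_v)-u_v)=0,
\end{equation}
because $\alpha$ itself satisfies the equation of $e$.

\begin{lemma}\label{lem:bars}
Consider a set of bars whose handles are distinct and are not feet. Let $p^*$ be
a placement in which each handle lies at its foot plus $\delta\theta_j$, where
$j$ is the index and $\delta>0$. Let $\Lambda$ be a matrix whose entries are
polynomials in the $f_e$ and in the positions of the vertices which are not
handles. Suppose that $\Lambda$ has rank at least $r$ for some positions when
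each $f_e$ is replaced by the corresponding $\psi_j$. Then $\Lambda$ has rank at
least $r$ at almost every placement near $p^*$.
\end{lemma}

\begin{proof}
Use as coordinates the vectors of the bars and the positions of the vertices
which are not handles. If the former are smooth and close to the
$\delta\theta_j$, some $r\times r$ minor is a nonzero polynomial in the latter.
The result follows by Fubini's theorem.
\end{proof}

For instance, an affine map $\alpha$ such that each $\psi_j\circ\alpha$ vanishes
at $d+1$ affinely independent points is zero. So, at almost every placement near
$p^*$, an affine map with $f_e(\alpha(p_v))=0$ for all bars of a frame is zero.

\section{Adaptable sets and sparse families}\label{sec:adaptable}

From now on we fix a graph $G$ with vertex set $V$. For $Q\subseteq V$ with
$|Q|>d$, let $\Rig(Q)$ be the set of $p\in X^Q$ having a neighbourhood in which
every admissible placement of $G[Q]$ is rigid. This set is open and invariant
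under translations. It contains every rigid placement of a spanning subgraph of
$G[Q]$.

We will keep all vertices close to a fixed finite set. Put
\[M=(2d)^d,\qquad\Delta=2d^2,\qquad s=dM,\qquad w=s^{\Delta+1},\qquad
W=10\kappa w.\]

\begin{lemma}\label{lem:colours}
There are a set $L\subset X$ with $|L|\le M$ and a number $\rho>0$ such that:
\begin{itemize}
\item[i)] The graph on $L$ joining the points whose difference lies in $E$ is
connected, with diameter at most $\Delta$.
\item[ii)] Let $\Omega=\bigcup_{\ell\in L}B(\ell,\rho)$. If $y\in\Omega$, and
$a_\ell\in B(\ell,\rho)$ has $y-a_\ell$ smooth for each $\ell\in L$, then $y$ is
tied to $d$ of the $a_\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\theta_i$ as a sum of $d$ elements of $E$, repeat this sequence twice, and
let $\sigma_i(j)$ be the sum of its first $j$ terms. Let $L$ consist of the
points $\sum_i\sigma_i(j_i)$ with $0\le j_i<2d$. Then i) holds. As
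$\sigma_i(j+d)=\sigma_i(j)+\theta_i$, for each $\ell\in L$ and each $i$ one of
$\ell\pm\theta_i$ lies in $L$. So ii) holds for small $\rho$.
\end{proof}

We call the points of $L$ \emph{colours}. Distances between colours are measured
in the graph of item i).

\begin{definition}\label{def:adaptable}
A \emph{demand} $\lambda$ on $Q$ assigns to each vertex of a set
$\supp\lambda\subseteq Q$ either the symbol $*$, of weight $w$, or a pair
$(\ell,j)\in L\times\{0,\dots,\Delta\}$, of weight $s^{\Delta-j}$. We always
require the total weight to be at most $W$. Let $Y$ be the set of vertices marked
$*$. A colouring $\chi:Q\setminus Y\to L$ \emph{meets} $\lambda$ if $\chi(v)$ is
at distance at most $j$ from $\ell$ whenever $\lambda(v)=(\ell,j)$.

A set $Q$ with $|Q|>\kappa$ is \emph{adaptable} if every demand on $Q$ is met by
a colouring $\chi$ such that, for all $q\in\Omega^Y$, the placement
$(q,\chi)\in X^Q$ lies in the closure of $\Rig(Q)$.
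\end{definition}

Note that $\chi$ does not depend on $q$, and that $|\supp\lambda|\le W$. Taking
the empty demand, we see that an adaptable set induces a rigid graph. The weights
are chosen so that a vertex can pass its demand on to its neighbours.

\begin{lemma}\label{lem:absorb}
If $Q$ is adaptable and $v\notin Q$ has at least $W+s$ neighbours in $Q$, then
$Q\cup\{v\}$ is adaptable.
\end{lemma}

\begin{proof}
Given a demand $\lambda$ on $Q\cup\{v\}$, choose $s$ neighbours of $v$ in
$Q\setminus\supp\lambda$.

If $\lambda(v)=*$, replace it by the demands $(\ell,0)$, $\ell\in L$, on distinct
chosen neighbours. The weight does not increase. By Lemma~\ref{lem:colours}, a
rigid placement of $Q$ near the resulting $(q,\chi)$ extends to a rigid placement
with $v$ at almost any point of $\Omega$.

If $\lambda(v)=(\ell,j)$ with $j<\Delta$, replace it by the demand $(\ell,j+1)$
on all the chosen neighbours. The weight does not change. In the remaining cases
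there is no restriction on the colour of $v$, and we just restrict $\lambda$ to
$Q$. Let $\chi$ be the colouring given by the adaptability of $Q$. As $s=dM$,
some $d$ chosen neighbours share a colour $\ell'$. We can take $\chi(v)$ equal or
adjacent to $\ell'$ so that $\lambda$ is met. Every neighbourhood of $(q,\chi)$
in $X^Q$ meets $\Rig(Q)$ in a nonempty open set. So Lemma~\ref{lem:rod}, with
$x=\chi(v)-\ell'$, gives rigid placements of $Q\cup\{v\}$ as close as we wish to
the required one.
\end{proof}

We now study how adaptable sets can overlap. Given a family of sets, each with
more than $\kappa$ elements, its \emph{graph} is the union of the complete graphs
on its members. The family is \emph{sparse} if no subfamily with two or more
members has a $\kappa$-connected graph. We need the following result.

\begin{theorem}[Vill\'anyi \cite{Villanyi}]\label{thm:villanyi}
Every placement with algebraically independent coordinates of a
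$\kappa$-connected graph is infinitesimally rigid in Euclidean $d$-space.
\end{theorem}

\begin{lemma}\label{lem:sparse}
Let $Q_1,\dots,Q_m$ be sets with more than $\kappa$ elements.
\begin{itemize}
\item[i)] If their graph is $\kappa$-connected and $p$ is generic, then every
vector which is trivial on each $Q_i$ is trivial on their union.
\item[ii)] If they form a sparse family, then two members share fewer than
$\kappa$ elements, and $\sum|Q_i|-|\bigcup Q_i|\le\kappa(m-1)$. Moreover, they
can be ordered so that each member shares at most $2\kappa$ elements with the
union of the previous ones.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\g\subseteq\mathfrak{so}(d)$, the vector in i) is a Euclidean flex of the
graph. By Theorem~\ref{thm:villanyi} it is the restriction of an affine map. This
map agrees with an element of $\T$ on $Q_1$, so it lies in $\T$.

The first assertion of ii) is clear. If $m\ge2$, the graph has a separation of
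order less than $\kappa$, and each $Q_i$ lies on one side of it. The inequality
follows by induction on the two subfamilies. An element lying in $r\ge2$ members
contributes $r-1\ge r/2$ to its left side. So some member shares at most
$2\kappa$ elements with the others. We put it last and continue.
\end{proof}

Let $\F=(Q_1,\dots,Q_m)$ be a sparse family of adaptable sets, possibly empty,
ordered as in the lemma. Its \emph{parts} are the sets
$P_i=Q_i\setminus(Q_1\cup\dots\cup Q_{i-1})$. We assume that all members have
more than $2\kappa$ elements, so the parts are nonempty. A vertex lying in no
member is a \emph{singleton}. Parts and singletons are called \emph{units}, and
they form a partition of $V$.

For each $i$, fix a colouring of $P_i$ given by Definition~\ref{def:adaptable}
for the demand that marks $Q_i\setminus P_i$ with $*$. Colour the singletons
arbitrarily. We call the result the \emph{default colouring}.

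Given a demand $\lambda$ on $V$, choose a part $P_r$ carrying the largest weight,
and call $Q_r$ the \emph{leading} member. If $\F$ is empty, put $Q_r=\emptyset$.
The next lemma adds no demands to the leading member, while every other part
carries at most half of the allowed weight. This is why the bound $W$ does not
deteriorate.

\begin{lemma}\label{lem:simultaneous}
Let $S\subseteq V$ be disjoint from $\supp\lambda\cup Q_r$, with at most
$\kappa+2$ vertices in each part. Call a part \emph{intact} if it is disjoint
from $\supp\lambda\cup Q_r\cup S$. There is a colouring $\chi$ of
$\bigcup Q_i\setminus(Y\cup S)$ which meets $\lambda$ there, is the default one
on intact parts, and has the following property.

Let $o_1,\dots,o_m\in X$, with $o_i=0$ unless $P_i$ is intact. Let $p^*\in X^V$
satisfy
\[p^*_v=\chi(v)+o_i\ \text{ for }v\in P_i\setminus(Y\cup S),\qquad
p^*_v\in\Omega+o_i\ \text{ for }v\in Q_i.\]
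Then every neighbourhood of $p^*$ contains a nonempty open set of placements $p$
with $p|_{Q_i}\in\Rig(Q_i)$ for all $i$.
\end{lemma}

\begin{proof}
On $Q_r$ use the restriction of $\lambda$. For $i\ne r$, mark with $*$ the
vertices of $Q_i\setminus P_i$, $P_i\cap Q_r$ and $P_i\cap S$, and use $\lambda$
on the rest of $P_i$. The weight is at most $(4\kappa+2)w+W/2\le W$. These
demands give the colouring $\chi$. On an intact part the demand is the default
one, so we keep the default colouring.

Start with a small ball centred at each $p^*_v$. Treat $Q_r$ first, and then the
other members in order. When we reach $Q_i$, all its vertices lying in members
already treated are marked $*$. Choose a point in the current ball of each marked
vertex of $Q_i$, and the centre $p_v^*$ for the others. The first points lie in
$\Omega+o_i$, so this placement lies in the closure of $\Rig(Q_i)$. Hence we can
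replace the balls of $Q_i$ by smaller ones whose product lies in $\Rig(Q_i)$.
\end{proof}

\begin{definition}
A set $N_0\subseteq V$ with $|N_0|>\kappa$ is \emph{compatible} with $\F$ if
every demand on $V$ is met by a colouring $\chi$ such that, for all
$q\in\Omega^Y$, the placement $(q,\chi)$ is a limit of placements $p$ with
$p|_Q\in\Rig(Q)$ for every $Q\in\F\cup\{N_0\}$.
\end{definition}

\begin{lemma}\label{lem:merge}
If $N_0$ is compatible with $\F$, there is an adaptable set $N\supseteq N_0$ such
that $\{N\}\cup\{Q\in\F:Q\not\subseteq N\}$ is sparse.
\end{lemma}

\begin{proof}
Start with $\F\cup\{N_0\}$. As long as two or more members have a
$\kappa$-connected graph, replace them by their union. Since $\F$ is sparse,
every step involves the member coming from $N_0$. Call its final value $N$. If
$p$ is generic and rigid on all members of $\F\cup\{N_0\}$, then it is rigid on
$N$, by repeated use of Lemma~\ref{lem:sparse}. So $N$ is adaptable.
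\end{proof}

The simplest compatible sets come from two members.

\begin{proposition}\label{prop:pair}
If $G$ has a matching of size $W+3\kappa$ between two parts $P_i$ and $P_j$, then
$Q_i\cup Q_j$ is compatible with $\F$.
\end{proposition}

\begin{proof}
Given $\lambda$, we may assume that $j\ne r$. Choose $\kappa$ edges of the
matching that avoid $\supp\lambda$ and $P_j\cap Q_r$. Make them into a frame with
handles in $P_j$, and apply Lemma~\ref{lem:simultaneous} with $S$ the set of
handles and no offsets. Give each handle the colour of its foot, and colour the
singletons so as to meet $\lambda$. Let $p^*$ be obtained from $(q,\chi)$ by
moving the handles as in Lemma~\ref{lem:bars}, with $\delta$ small.

We get placements arbitrarily near $p^*$ at which every flex of $G[Q_i\cup Q_j]$
is given by some $\alpha_i\in\T$ on $Q_i$ and some $\alpha_j\in\T$ on $Q_j$. At
almost all of them, \eqref{eq:bar} and Lemma~\ref{lem:bars} give
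$\alpha_i=\alpha_j$. Finally, let $\delta$ tend to zero.
\end{proof}

\section{Dense families of helpers}\label{sec:helpers}

In this section we merge many units at once. Some of them will act as
\emph{helpers}, each imposing one constraint on its neighbours. We keep the
family $\F$, and we put
\begin{gather*}
g=\kappa+1,\qquad t_0=W+2\kappa+1,\qquad t=3\kappa^2wt_0,\\
h=tg+\kappa+1,\qquad C_0=(W+1)t.
\end{gather*}
For $B\subseteq V$, let $\omega(B)=\sum_U\min\{|B\cap U|,g\}$, where $U$ runs
over the units.

Let $(N_a)_{a\in A}$ be a nonempty family of subsets of $V$, each having at least
$3h$ vertices and meeting every unit at most once. Put $B=\bigcup N_a$. Given
$C\ge C_0$, the family is \emph{$C$-dense} if
\[|A|>C(\omega(B)-h).\]
A unit $U$ is \emph{heavy} if $|B\cap U|\ge g$, and then $B\cap U$ is a
\emph{heavy class}. The other vertices of $B$ are \emph{light}. A minimal dense
family is rigid with room to spare, in the following sense.

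\begin{lemma}\label{lem:dense}
Suppose that $(N_a)_{a\in A}$ is $C$-dense and no nonempty proper subfamily is.
\begin{itemize}
\item[i)] Every light vertex lies in more than $C$ of the sets $N_a$.
\item[ii)] If at most $\kappa$ vertices are removed from a heavy class, the rest
meets more than $C$ of the sets $N_a$.
\item[iii)] Let $Z$ be a union of light vertices and heavy classes which meets at
most $t$ units, and let $A_1\subseteq A$ with $|A\setminus A_1|\le t$. Take a
generic placement of $B_1=B\setminus Z$. For $a\in A_1$, let $\Phi_a$ be a finite
set of linear forms on $X^{N_a\setminus Z}$ whose common kernel consists of the
trivial vectors. Then we can choose $F_a\in\Phi_a$, $a\in A_1$, so that every
$u\in X^{B_1}$ which is trivial on each heavy class in $B_1$ and is annihilated
by all $F_a$ is trivial on $B_1$.
\end{itemize}
\end{lemma}

\begin{proof}
In i) and ii), deleting the sets in question lowers $\omega$ by at least one. By
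minimality, either more than $C$ sets were deleted or none remains. As $|A|>C$,
both items follow.

For iii), let $\mathcal U$ be the space of $u\in X^{B_1}$ which are trivial on
each heavy class in $B_1$. For $A'\subseteq A_1$, let $c(A')+\dim\T$ be the
dimension of the subspace of those which are also trivial on each
$N_a\setminus Z$, $a\in A'$. By Rado's theorem \cite[Section~11.2]{Oxley}, the
largest rank on $\mathcal U$ of a choice $(F_a)$ is
\[\min_{A'\subseteq A_1}\Big(\operatorname{rank}\bigcup_{a\in A'}\Phi_a
+|A_1\setminus A'|\Big).\]
So we have to show that $|A_1\setminus A'|\ge c(A')$ for every $A'$.

Take the sets $N_a\setminus Z$, $a\in A'$, and the heavy classes in $B_1$.
Replace subfamilies with a $\kappa$-connected graph by their unions until we get
a sparse family $S_1,\dots,S_n$. Let $n_0$ be the number of vertices of $B_1$
that it does not cover; they are all light. By Lemma~\ref{lem:sparse},
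$c(A')\le\kappa(n_0+n)$, and $c(A')=0$ if some $S_j$ equals $B_1$. Assume that
this is not the case. As $C\ge2(t+\kappa)$, it is enough to prove
\begin{equation}\label{eq:count}
|A\setminus A'|\ge C(n_0+n)/2.
\end{equation}

Put $h'=h-\omega(Z)\ge\kappa+1$, so that $|A|>C(\omega(B_1)-h')$. If $A'$ is
empty, then $\omega(B_1)=n_0+gn$ and $\omega(B_1)\ge3h-t\ge2h'$, which gives
\eqref{eq:count}.

Otherwise, let $n_1\ge1$ be the number of $S_j$ into which some $N_a\setminus Z$
was merged. The other $n_2=n-n_1$ are heavy classes. The sets merged into one
$S_j$ form a proper subfamily, so there are at most $C(\omega(S_j)-h')$ of them.
Assign each covered vertex to one $S_j$ containing it, keeping heavy classes
together. The inequality in Lemma~\ref{lem:sparse} bounds the number of remaining
incidences, so
\[\sum_j\omega(S_j)\le\omega(B_1)-n_0+\kappa(n-1).\]
Therefore
\[|A\setminus A'|>C\big(n_0+(n_1-1)h'+n_2g-\kappa(n-1)\big)\ge C(n_0+n-1).\]
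Since $n_0+n\ge2$, we get \eqref{eq:count}.
\end{proof}

\begin{definition}\label{def:helpers}
A \emph{system of helpers} consists of a set $A$ of units, either all singletons
or all parts, a colour $\ell_0$, a map $\tau:V\to\Pi$ constant on units, and sets
$N_a\subseteq V$, $a\in A$, such that:
\begin{itemize}
\item[i)] $N_a$ is disjoint from the units in $A$ and meets each unit at most
once.
\item[ii)] All vertices of $N_a$ have default colour $\ell_0$, and $\tau$ takes
each value exactly $3h$ times on $N_a$.
\item[iii)] Each $b\in N_a$ has a neighbour $e(a,b)$ in the unit $a$. If $a$ is a
part, these neighbours are distinct.
\end{itemize}
\end{definition}

We can now prove the main result of this section.

\begin{proposition}\label{prop:helpers}
Suppose that a system of helpers is $C$-dense, with $C\ge C_0$. Then there is a
set $N_0$ compatible with $\F$ which contains more than $C$ singletons, if the
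helpers are singletons, and more than $C$ members of $\F$ otherwise.
\end{proposition}

\begin{proof}
Pass to a minimal $C$-dense subfamily, still denoted by $A$. Call a part a
\emph{body} if it is heavy or belongs to $A$. Let $N_0$ be the union of $B$, the
helpers, and the members $Q_i$ whose part is a body. Let $H$ be the graph of the
edges joining $b$ and $e(a,b)$.

Fix a demand $\lambda$ on $V$. A unit is \emph{affected} if it meets
$\supp\lambda\cup Q_r$. There are at most $t_0$ affected units, and we cannot
choose the positions of their vertices. We will make most of the other units into
a rigid core, and attach the affected ones to it by small trees.

\smallskip
\emph{Step 1: the trees.} We make a sequence of choices in $H$. A unit is
\emph{fresh} if it is not affected and no vertex has yet been chosen in it. We
check below that fewer than $t$ units ever cease to be fresh.

First we choose the \emph{roots}. Affected singleton helpers are roots, and so
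are the light vertices in affected units.

If $a\in A$ is an affected part, choose $\kappa$ vertices $b\in N_a$ in fresh
units, with $e(a,b)\notin Y$. Make these edges into a frame with feet $e(a,b)$.
Its handles are roots.

If $U$ is an affected heavy part, choose $\kappa$ distinct vertices
$b\in B\cap U$ one at a time, and give each index $j$ to $d+1$ of them. Each $b$
must be of one of two kinds. Either $b\notin Y$ and $b\in N_a$ for a fresh helper
$a$; we then take a bar with foot $b$, and its handle $e(a,b)$ is a root. Or
$b\in Y$ and $b$ lies in more than $t$ sets $N_a$; then $b$ itself is a root.
Such a vertex always exists, by Lemma~\ref{lem:dense} ii) and because
$C\ge(W+1)t$.

From each root we grow a tree in $H$, always choosing children in fresh units. A
vertex lying in an unaffected body is a leaf. Any other root gets $|L|$ children,
one labelled by each colour. A singleton helper with label $\ell_0$ is also a
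leaf. Any other labelled vertex gets $d$ children with a common label, which is
one step closer to $\ell_0$ than its own, or is $\ell_0$ if its own is $\ell_0$.
The children exist, because every vertex that needs them has more than $t$
neighbours in $H$, in distinct units. The children of a light vertex with label
$\ell_0$ are leaves. So each tree has at most
$1+M(1+d+\dots+d^{\Delta+1})\le w$ vertices.

Finally, suppose that an unaffected heavy part contains a tree vertex. By
Lemma~\ref{lem:dense} ii), we can choose a frame in $H$ whose handles are
$\kappa$ other vertices of this part and whose feet lie in fresh helpers.

There are at most $\kappa t_0$ roots, so at most
$t_0+\kappa t_0w(\kappa+1)<t$ units have ceased to be fresh. Let $A_1$ be the set
of helpers which are still fresh. Let $Z$ consist of the light tree vertices and
the heavy classes whose part is no longer fresh, and put $B_1=B\setminus Z$.
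Since $3h>t$, the map $\tau$ is surjective on each $N_a\setminus Z$.

\smallskip
\emph{Step 2: more bars, when the helpers are parts.} Fix a generic placement $z$
of $B_1$, and let $a$ be an unaffected helper. A frame $\Gamma$ in $H$ with
handles in $a$ and feet in $N_a\setminus Z$ determines, for each $u\in X^{B_1}$,
a unique affine map $\alpha_\Gamma$ with $\psi_j(\alpha_\Gamma(z_b)-u_b)=0$ for
its bars. Let $\Phi_a$ consist, for all such $\Gamma$, of linear forms in $u$
expressing that $\alpha_\Gamma\in\T$, and of the forms
$\psi_j(\alpha_\Gamma(z_b)-u_b)$ for all $j$ and all $b\in N_a\setminus Z$ which
are not feet of $\Gamma$.

If all these forms vanish, two disjoint frames give the same map, since both maps
agree with $u$ at the more than $d$ remaining vertices. So the common kernel of
$\Phi_a$ consists of the trivial vectors. Choose $F_a$, $a\in A_1$, by
Lemma~\ref{lem:dense} iii). Select the frame which defines $F_a$ and, if $F_a$
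involves a further pair $(b,j)$, also the bar with foot $b$ and index $j$. For
the other unaffected helpers select any such frame.

Consider the equations \eqref{eq:bar} for these bars. The unknowns are an element
of $\T$ for each unaffected helper and for each heavy class in $B_1$, and a
vector $u_b$ for each light $b\in B_1$. At the placement $z$, with the
functionals $\psi_j$, the solution space has dimension $\dim\T$.

\smallskip
\emph{Step 3: the colouring.} All handles chosen so far are distinct, and none is
a foot. Indeed, Step 1 uses fresh units, and the edges it uses have one end in
$Z$, while those of Step 2 have one end in $B_1$.

Let $S$ consist of the handles, the labelled tree vertices, and the light
vertices in unaffected units. It has at most $\kappa+2$ vertices in each part and
none in affected units. Take the colouring $\chi$ of
Lemma~\ref{lem:simultaneous} and extend it as follows. Singletons in
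$\supp\lambda\setminus Y$ get a colour meeting $\lambda$, labelled vertices get
their label, and handles get the colour of their foot. All remaining vertices
outside $Y$ get $\ell_0$. Note that the heavy parts meeting $B_1$ are intact, so
all of $B_1$ has colour $\ell_0$.

\smallskip
\emph{Step 4: the placement.} Let $q\in\Omega^Y$ and $0<\e<\rho/2$, and let
$\delta>0$ be small enough. Put $o_i=\delta\tau(P_i)$ for the heavy parts meeting
$B_1$, and $o_i=0$ for the other parts. Fix $\pi_0\in\Pi$. We obtain $p^*$ from
$(q,\chi)$ by the following changes.
\begin{itemize}
\item Each part $P_i$ is translated by $o_i$, and each light $b\in B_1$ by
$\delta\tau(b)$. Thus $p_b^*=\ell_0+\delta\tau(b)$ for all $b\in B_1$.
\item Singleton helpers which are feet or leaves are put so close to
$\ell_0+\delta\pi_0$ that they are tied to $d$ of their neighbours in $B_1$. This
is possible by Theorem~\ref{thm:complete}.
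\item The labelled vertices are put within $\e$ of their labels, so that those
which are not leaves are tied to their children. By Lemma~\ref{lem:iterate}, this
can be done together with the previous item.
\item Each handle is put at its foot plus $\delta\theta_j$, where $j$ is its
index.
\end{itemize}
The hypotheses of Lemma~\ref{lem:simultaneous} hold for small $\delta$. So we can
take a generic $p$, as close to $p^*$ as we wish, which is rigid on every member
of $\F$ and preserves the above ties. By Lemma~\ref{lem:colours}, each root which
is not a leaf is tied to $d$ of its children. We also require the conclusion of
Lemma~\ref{lem:bars} for the finitely many systems used below.

If the helpers are singletons, we now move those in $A_1$. After a translation
and a dilation, Lemma~\ref{lem:star} applies to $p$ on $N_a\setminus Z$ and gives
a set $\Phi_a$. Choose $F_a\in\Phi_a$ by Lemma~\ref{lem:dense} iii), and move $a$
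to the corresponding point $y$. This point is at distance $O(\delta)$ from
$\ell_0$. From now on we use at $a$ only the edges to $N_a\setminus Z$.

\smallskip
\emph{Step 5: rigidity.} Let $u$ be a flex of the resulting framework on $N_0$.
It is trivial on each member whose part is a body. We claim that it agrees with a
single $\beta\in\T$ on $B_1$. For singleton helpers, this holds by the choice of
the $F_a$. The ties then extend the agreement to the helpers which lie in $A_1$
or are feet or leaves. For parts, it holds by Step 2 and Lemma~\ref{lem:bars},
which also give the agreement on all unaffected helpers. In both cases $u$ agrees
with $\beta$ on the members whose heavy class lies in $B_1$.

The frames chosen at the end of Step 1 now show that $u$ agrees with $\beta$ on
the remaining unaffected heavy parts. So it does at all leaves. Going up the
trees, it does at all tree vertices, including the roots.

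It remains to consider an affected body, on whose member $u$ is given by some
$\alpha\in\T$. At each of its $\kappa$ chosen vertices $v$, either
$f_e((\alpha-\beta)(p_v))=0$ by \eqref{eq:bar}, or $v$ is a root and
$\psi_j((\alpha-\beta)(p_v))=0$. Each index occurs $d+1$ times, so
Lemma~\ref{lem:bars} gives $\alpha=\beta$.

Thus $p|_{N_0}\in\Rig(N_0)$. The colouring was chosen before $q$, and $p$ tends
to $(q,\chi)$ as $\e$ and $\delta$ tend to zero. So $N_0$ is compatible with
$\F$.
\end{proof}

\section{Rigidity of highly connected graphs}\label{sec:main}

We first show that dense systems of helpers exist as soon as many units have many
neighbouring units. For an integer $C\ge C_0$, put $R(C)=640\,d^4M^2ghC$.

\begin{lemma}\label{lem:sample}
Let $A_0$ be the set of all singletons or the set of all parts, and suppose that
it contains at least half of the units. Suppose that each $a\in A_0$ has edges to
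$R(C)$ distinct other units, with distinct ends in $a$ if $a$ is a part. Then
there is a $C$-dense system of helpers with $A\subseteq A_0$.
\end{lemma}

\begin{proof}
Let $n$ be the number of units. There are a colour $\ell_0$ and at least $n/(2M)$
units $a\in A_0$ for which at least $R(C)/M$ of the given edges end in a vertex
of default colour $\ell_0$. Select each unit independently with probability
$\gamma=1/(16MCg)$, and choose $\tau$ uniformly and independently on each unit.
Call such an $a$ \emph{good} if it is not selected and, for each $\pi\in\Pi$, at
least $3h$ of those vertices lie in selected units with value $\pi$.

Each of these counts is binomial, with mean at least
$R(C)\gamma/(M|\Pi|)\ge8h$. By Chebyshev's inequality, it is less than $3h$ with
probability at most $1/(2h)\le1/(2|\Pi|)$. So $a$ is good with probability at
least $1/4$. The expected number of good units is then at least $n/(8M)$, which
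exceeds $Cg\gamma n$. Hence, for some outcome, the number of good units is more
than $Cg$ times the number of selected units. Let $A$ be the set of good units
and choose the sets $N_a$ among the vertices counted above. Then
$|A|>C\omega(B)$.
\end{proof}

We can now prove our main theorem. Put
\[K=(W+3\kappa)R(C_0)+3\kappa,\qquad k(d)=(W+s)R(K).\]
All our constants are bounded by a fixed power of $w$, so
$k(d)=2^{O(d^3\log d)}$.

\begin{theorem}\label{thm:main}
Every $k(d)$-connected graph is rigid in every real normed space of dimension
$d$.
\end{theorem}

\begin{proof}
Let $G$ be $k(d)$-connected. Consider the sparse families of adaptable sets whose
members have at least $K$ vertices; the empty family is one of them. Choose such
a family $\F$ so that the number of pairs of vertices contained in some member is
as large as possible. We show that $V\in\F$.

By Lemma~\ref{lem:merge}, every set compatible with $\F$ and having at least $K$
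vertices lies in a member. So, by Proposition~\ref{prop:pair}, no two parts are
joined by a matching of size $W+3\kappa$. Adding a singleton to one member keeps
the family sparse. So, by Lemma~\ref{lem:absorb}, a singleton has fewer than
$W+s$ neighbours in each unit.

Suppose first that at least half of the units are singletons. Each of them has
degree at least $k(d)$, so it has neighbours in $R(K)$ distinct units.
Lemma~\ref{lem:sample} and Proposition~\ref{prop:helpers}, with $C=K$, give a
compatible set containing more than $K$ singletons. This is a contradiction.

So there are more parts than singletons. If $V\notin\F$, it follows that $\F$ has
at least two members. By Lemma~\ref{lem:sparse}, each $Q_i$ then has at least
$K-\kappa$ vertices in its complement. There is a matching of size $K-\kappa$
between $Q_i$ and its complement. Otherwise, by K\H{o}nig's theorem, fewer than
$K-\kappa$ vertices would cover all edges between these sets, and would
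disconnect $G$.

At least $K-3\kappa$ edges of this matching start in $P_i$, and fewer than
$W+3\kappa$ of those end in any one unit. So they reach $R(C_0)$ distinct units.
Lemma~\ref{lem:sample} and Proposition~\ref{prop:helpers}, with $C=C_0$, give a
compatible set containing two members of $\F$. This is again a contradiction.
Hence $V$ is adaptable, and $G$ is rigid in $X$.
\end{proof}

By Mader's theorem \cite{Mader}, a graph of average degree at least $4k$ has a
$k$-connected subgraph. We deduce the following.

\begin{corollary}
Every graph of average degree at least $4k(d)$ has a subgraph with more than $d$
vertices which is rigid in all $d$-dimensional normed spaces.
\end{corollary}

Our last example shows that vertex connectivity cannot be replaced by edge
connectivity.

\begin{example}
Suppose that $X$ has infinitely many linear isometries, and take $0\ne A\in\g$.
This is the case for the norm of Example~\ref{ex:cylinder} and for every complex
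normed space. Let $G$ consist of two copies of $K_n$, $n>d$, sharing one vertex.
Then $G$ is $(n-1)$-edge-connected. If $G$ were rigid, it would have a generic
rigid placement, which we translate so that the common vertex lies at the origin.
The vector equal to $Ap_v$ on one copy and to zero on the other is then a
nontrivial flex. So $G$ is not rigid in $X$.
\end{example}

Note that the Euclidean examples in \cite{LY} show that the connectivity in
Theorem~\ref{thm:main} cannot be less than $d(d+1)$. We do not know whether this
value suffices for all norms.

\end{document}
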